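\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{The Full Cast of Characters:\\
Which Representations Occur in Yang-Mills on $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which conformal representations occur in the single-trace spectrum of free planar Yang-Mills theory on $S^3$, and which superconformal representations occur in its $\cN=4$ counterpart. We also give one generating function for the multiplicities in both theories, refined by length, which needs no correction for short multiplets. Up to conjugation, the representations that obey elementary selection rules but are absent form one infinite family and seven isolated cases in the pure theory, and five families and three isolated cases for $\cN=4$. The proof rests on a classification of the representations of U($L$) that contain a cyclically invariant state of zero weight.
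\end{abstract}

\newpage

\section{Introduction and Summary}

A large $N$ gauge theory on $S^3$ has the Hagedorn density of states of a string theory already at zero coupling~\cite{Sundborg,Aharony}. The particles of a dual string should correspond to the conformal multiplets of single-trace states. It is therefore natural to ask which multiplets occur, and how often.

Our starting point is the work of Newton and Spradlin~\cite{NS}. They found a generating function for the number $N_{[d,j_1,j_2]}$ of SO(2,4) representations of energy $d$ and spins $j_1,j_2$ in pure Yang-Mills theory, a number first computed in~\cite{BGHR}. Their formula contains a correction for short multiplets which must be worked out separately, and they left its extension to $\cN=4$ Yang-Mills theory as an open problem. Moreover, the formulas of both papers involve large cancellations and do not show when a multiplicity is nonzero.

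We resolve all three points. Eq.~(\ref{eq:main}) is a generating function for both theories which has no correction term and also records the number of fields in the trace. Our main result is a complete determination of its nonzero coefficients. For the pure theory the answer is eqs.~(\ref{eq:purerule}) and~(\ref{eq:puregaps}). In particular, for $d\ge10$ the representation $[d,j_1,j_2]$ occurs if and only if $d/2-j_1$ and $d/2-j_2$ are non-negative integers with sum at least 2, except that the pairs $(0,2)$ and $(2,0)$ are absent for odd $d$. For $\cN=4$ the answer is eq.~(\ref{eq:susyrule}) together with Table~1. In that theory every long multiplet allowed by the selection rule occurs.

The argument has two steps. In section 2 we derive the character relation behind eq.~(\ref{eq:main}) from Howe duality and two classical identities for Schur functions. The same duality turns the vanishing of a multiplicity into a question about U($L$), where $L$ is the length of the trace. We answer that question in section 3 for all $L$ and all highest weights. The answer extends Swanson's theorem on cyclic invariants in representations of the symmetric group~\cite{Swanson}, which had been conjectured by Sundaram. Section 4 contains the applications.

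The pure theory has been studied length by length in~\cite{BJL}. For $\cN=4$, a sieve that removes superconformal descendants was introduced in~\cite{BMS}, lengths two and three were decomposed in~\cite{BBMS}, and characters and partial counts of short multiplets were given in~\cite{BDHO}. The closest work is that of Marboe and Volin~\cite{MV}, who label multiplets by oscillator numbers, as we do, and compute any chosen multiplicity from characters of compact unitary groups. Individual multiplicities have thus been computable for some time. To our knowledge, the set of representations that occur has not previously been determined in either theory.

\section{A Relation for U(2,2$|\cN$) Characters}

\subsection{Oscillators and Admissible Monomials}

We use the oscillator construction of~\cite{GM} (see~\cite{BFHZ} for the pure theory). Let $\cF$ be the Fock space of bosons ${\bf a}_r,{\bf b}_r$ with $r=1,2$ and fermions ${\bf c}_I$ with $I=1,\ldots,\cN$. The energy of a state is $1+(n_{\bf a}+n_{\bf b})/2$, and the two SU(2) rotation groups act on ${\bf a}$ and ${\bf b}$. The bilinears commuting with the charge $\kappa=n_{\bf a}-n_{\bf b}+n_{\bf c}$ generate U(2,2$|\cN$). If $u_r,v_r,w_I$ count the oscillators and $x$ counts the charge, the character of $\cF$ is
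\begin{equation}
\label{eq:f}
f(x)=\frac{\prod_I(1+w_Ix)}{\prod_r(1-u_rx)(1-v_r/x)}=\sum_{\kappa\in\ZZ}f_\kappa(u,v,w)\,x^\kappa .
\end{equation}
All such expressions are expanded as formal series in the total degree in $u$ and $v$, with finitely many terms at each order.

On $L$ sites there is also a U($L$) that rotates the copies of the oscillators. Its Cartan generators are the site charges $\kappa_1,\ldots,\kappa_L$. Howe duality~\cite{KV,Howe,CLZ} states that
\begin{equation}
\label{eq:howe}
\cF^{\otimes L}=\bigoplus_\lambda V_\lambda\otimes W_\lambda .
\end{equation}
Here $\lambda$ runs over the integer sequences $\lambda_1\ge\cdots\ge\lambda_L$ with at most two entries greater than $\cN$ and at most two negative entries. The factor $V_\lambda$ is the irreducible representation of U($L$) with highest weight $\lambda$, and the $W_\lambda$ are inequivalent irreducible unitary representations of U(2,2$|\cN$), which may be long or short. Let $S_\lambda(x)$ be the character of $V_\lambda$, and let $\chi_\lambda$ be $t^L$ times the character of $W_\lambda$. Then
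\begin{equation}
\label{eq:cauchy}
t^L\prod_{i=1}^Lf(x_i)=\sum_\lambda S_\lambda(x)\,\chi_\lambda .
\end{equation}

To each $\lambda$ we attach the monomial $m_\lambda=t^Lu^\alpha v^\beta w^n$ with exponents
\begin{equation}
\label{eq:labels}
\alpha_r=\max(\lambda_r-\cN,0),\quad
\beta_r=\max(-\lambda_{L+1-r},0),\quad
n_I=\#\{i:\lambda_i\ge I\},
\end{equation}
where $\alpha_2=\beta_2=0$ if $L=1$. Write $\ell(\alpha)$ for the number of nonzero entries of $\alpha$, and $|\alpha|$ for their sum. The map $\lambda\mapsto m_\lambda$ is a bijection onto the monomials satisfying
\begin{equation}
\label{eq:adm}
\alpha_1\ge\alpha_2\ge0,\quad\beta_1\ge\beta_2\ge0,\quad
L-\ell(\beta)\ge n_1\ge\cdots\ge n_\cN\ge\ell(\alpha).
\end{equation}
For $\cN=0$ the last condition reads $\ell(\alpha)+\ell(\beta)\le L$. We call these monomials {\it admissible}, and write $\{\cdots\}_{\rm adm}$ for the result of deleting all other monomials from a series.

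\subsection{The Relation}

We will recover $m_\lambda$ from $\chi_\lambda$ with the kernel
\begin{equation}
\label{eq:K}
K=\Big(1-\frac{u_2}{u_1}\Big)\Big(1-\frac{v_2}{v_1}\Big)
\prod_{I<J}\Big(1-\frac{w_J}{w_I}\Big)\,
\frac{\prod_{r,s}(1-u_rv_s)}{\prod_{r,I}(1+u_r/w_I)(1+v_rw_I)} .
\end{equation}
This is the usual Weyl denominator, which strips the descendants from a long multiplet. What needs proof is that it also works for short multiplets, once eq.~(\ref{eq:adm}) is imposed.

Let $[m]$ denote the coefficient of a monomial $m$. For a set of variables $X$ put $h_X(u)=\prod_{x\in X}(1-ux)^{-1}$ and $e_X(w)=\prod_{x\in X}(1+wx)$. The Schur functions obey
\begin{align}
[u^\alpha]\,(1-u_2/u_1)\,h_X(u_1)h_X(u_2)&=S_\alpha(X),\label{eq:JT}\\
[w^k]\,e_X(w)\,S_\xi(X,-1/w)&=S_{\xi+(1^k)}(X),\qquad k\ge\ell(\xi).\label{eq:bern}
\end{align}
The first is the Jacobi-Trudi formula. The second is Bernstein's rule for adding a column to a partition $\xi$, which is the first-row expansion of the dual Jacobi-Trudi determinant~\cite[section I.5]{Macdonald}.

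Let $\lambda^+$ be the partition formed by the positive entries of $\lambda$. It is obtained from $\alpha$ by adding columns of heights $n_\cN,\ldots,n_1$ in turn, and eq.~(\ref{eq:adm}) lets us use eq.~(\ref{eq:bern}) at every step. Adjoining the variable $-1/w_I$ divides $h_X(u_r)$ by $1+u_r/w_I$ and multiplies $e_X(w_J)$ by $1-w_J/w_I$. Hence
\begin{equation}
\label{eq:plus}
S_{\lambda^+}(X)=[u^\alpha w^n]\,
\frac{(1-u_2/u_1)\prod_{I<J}(1-w_J/w_I)}{\prod_{r,I}(1+u_r/w_I)}
\prod_rh_X(u_r)\prod_Ie_X(w_I).
\end{equation}
This identity holds in the ring of symmetric functions, so we may apply the homomorphism that replaces $X$ by the formal difference of $(x_1,\ldots,x_L)$ and $(v_1,v_2)$. It acts by
\begin{gather}
h_X(u)\to h_x(u)\prod_r(1-uv_r),\qquad
e_X(w)\to\frac{e_x(w)}{\prod_r(1+wv_r)},\nonumber\\
S_{\lambda^+}(X)\to\sum_\xi(-1)^{|\xi|}S_{\lambda^+/\xi}(x)\,S_{\xi'}(v),
\end{gather}
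where $\xi'$ is the transpose of $\xi$.

Now multiply by $(1-v_2/v_1)\prod_{r,i}(1-v_r/x_i)^{-1}$ and take the coefficient of $v^\beta$. The Cauchy identity gives
\begin{equation}
S_{\xi'}(v)\prod_{r,i}(1-v_r/x_i)^{-1}=\sum_\eta S_\eta(v)\,S_{\eta/\xi'}(1/x),
\end{equation}
and $[v^\beta](1-v_2/v_1)S_\eta(v)=\delta_{\beta\eta}$ is the SU(2) relation used in~\cite{NS}. We obtain
\begin{equation}
\label{eq:koike}
[m_\lambda]\;t^LK\prod_{i=1}^Lf(x_i)
=\sum_\xi(-1)^{|\xi|}S_{\lambda^+/\xi}(x)\,S_{\beta/\xi'}(1/x).
\end{equation}
Koike's formula~\cite{Koike} states that the right side is the character of U($L$) with highest weight $(\lambda^+,0,\ldots,0)-(0,\ldots,0,\beta_2,\beta_1)$, provided that $\ell(\lambda^+)+\ell(\beta)\le L$. This holds here, so the right side is $S_\lambda(x)$.

Characters of U($L$) are linearly independent. Comparison with eq.~(\ref{eq:cauchy}) therefore gives $[m_\lambda]K\chi_\nu=\delta_{\lambda\nu}$. For any partition function of the form $Z=\sum_\lambda N_\lambda\chi_\lambda$ it follows that
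\begin{equation}
\label{eq:central}
\sum_\lambda N_\lambda\,m_\lambda=\{KZ\}_{\rm adm},
\end{equation}
which is the relation we were seeking.

It remains to check that $m_\lambda$ records the quantum numbers of the primary. A state with site charges $\lambda_i$ has at least $|\alpha|$ oscillators ${\bf a}$ and $|\beta|$ oscillators ${\bf b}$, so no term of $\chi_\lambda$ has lower degree in $u,v$ than $m_\lambda$. At lowest degree $K$ is the Weyl denominator of U(2)$\times$U(2)$\times$U($\cN$). Thus $[m_\lambda]K\chi_\lambda=1$ says that $m_\lambda$ is the highest weight of the lowest energy level of $W_\lambda$. In particular,
\begin{equation}
\label{eq:dj}
d=L+\tfrac12(|\alpha|+|\beta|),\qquad2j_1=\alpha_1-\alpha_2,\qquad2j_2=\beta_1-\beta_2 .
\end{equation}

As an example take the short multiplet $[2,1,0]$, for which $\cN=0$ and $\lambda=(2)$. The terms of $K\chi_\lambda$ with $\alpha_1\ge\alpha_2$ and $\beta_1\ge\beta_2$ are
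\begin{equation}
tu_1^2-tu_1^2u_2v_1+tu_1^2u_2^2v_1v_2 .
\end{equation}
The last two are the spurious contributions that are cancelled by hand in~\cite{NS}. Both have $\ell(\alpha)+\ell(\beta)>1=L$, so eq.~(\ref{eq:central}) removes them automatically.

\section{Cyclic Invariants of U($L$)}

\subsection{The Exceptional Weights}

Fix $L\ge2$, and let $\Lambda$ be the set of integer sequences $\mu_1\ge\cdots\ge\mu_L$ with sum zero. For $\mu\in\Lambda$ the zero weight space $V_\mu^0$ is nonzero, and the permutation matrices act on it. Let $\gamma$ be the cyclic shift $i\to i+1$ and put $\zeta=e^{2\pi i/L}$. We define
\begin{align}
M(\mu)&=\dim\{\psi\in V^0_\mu:\gamma\psi=\psi\},\nonumber\\
\cE(\mu)&=\{r\in\ZZ_L:\zeta^r\text{ is an eigenvalue of $\gamma$ on }V_\mu^0\}.
\end{align}
Representations of the symmetric group are real. Hence $\cE(\mu)=-\cE(\mu)$, and both $M$ and $\cE$ are unchanged when $\mu$ is replaced by its dual $\mu^*=(-\mu_L,\ldots,-\mu_1)$. Note that $\det\gamma=\zeta^\epsilon$, where $\epsilon=0$ for odd $L$ and $\epsilon=L/2$ for even $L$.

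Adding a number to a weight will mean adding it to every entry, and exponents inside a weight will denote repeated entries. Three families play a special role:
\begin{align}
\sigma_k&=(kL,0,\ldots,0)-k,&&k\ge0,\nonumber\\
\tau_k&=(kL-1,1,0,\ldots,0)-k,&&k\ge1,\\
\rho_k&=(kL+1,0,\ldots,0,-1)-k,&&k\ge0.\nonumber
\end{align}
The space $V^0_{\sigma_k}$ is one-dimensional and carries the $k$-th power of the sign representation. After twisting by $\det^{-k}$, the products ${\rm Sym}^{kL-1}\CC^L\otimes\CC^L$ and ${\rm Sym}^{kL+1}\CC^L\otimes(\CC^L)^*$ become $V_{\sigma_k}\oplus V_{\tau_k}$ and $V_{\sigma_k}\oplus V_{\rho_k}$. The zero weight space of either product has dimension $L$, and each $L$-th root of unity appears on it once as an eigenvalue of $\gamma$. Therefore
\begin{equation}
\label{eq:families}
\cE(\sigma_k)=\{k\epsilon\},\qquad\cE(\tau_k)=\cE(\rho_k)=\ZZ_L\setminus\{k\epsilon\}.
\end{equation}

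The result of this section is that these families contain every weight without a cyclic invariant:
\begin{equation}
\label{eq:class}
M(\mu)=0\quad\Longleftrightarrow\quad\mu\text{ or }\mu^*\text{ is }
\begin{cases}
\sigma_k&\text{with $k(L-1)$ odd, or}\\
\tau_k\text{ or }\rho_k&\text{with $k(L-1)$ even.}
\end{cases}
\end{equation}
We call the weights on this list {\it exceptional}. For $L=2$ every weight is a $\sigma_k$ and there is nothing more to prove, so we assume $L\ge3$ until the end of the section.

When $\mu+1$ is a partition of $L$, the space $V_\mu^0$ is the corresponding irreducible representation of the symmetric group, times the sign. In that case $\cE(\mu)$ was found by Swanson using character estimates~\cite[Theorem 3]{Swanson}. We need his result only for shapes $(L-p,p)$ with $2\le p\le L/2$. On these an $L$-cycle has the eigenvalue $1$, and also $-1$ if $L$ is even, so that
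\begin{equation}
\label{eq:tworow}
\{0,\epsilon\}\subset\cE\big((L-p,p,0,\ldots,0)-1\big),\qquad2\le p\le L/2 .
\end{equation}

\subsection{Four Ways to Find Eigenvalues}

\paragraph{Products.}
By the Borel-Weil theorem, $V_\mu$ is the space of regular functions on GL($L,\CC$) that transform by a fixed character under right multiplication by triangular matrices. The product of nonzero functions in $V_\mu$ and $V_\nu$ is a nonzero function in $V_{\mu+\nu}$. Weights add and eigenvalues of $\gamma$ multiply, so
\begin{equation}
\label{eq:product}
\cE(\mu)+\cE(\nu)\subset\cE(\mu+\nu).
\end{equation}

\paragraph{Plane waves.}
We claim that for every permutation $\pi$ of $1,\ldots,L$,
\begin{equation}
\label{eq:waves}
\sum_{i=1}^L\pi(i)\,\mu_i\in\cE(\mu).
\end{equation}
Let $g$ be the unitary matrix whose columns are the plane waves $g_i$ with $\gamma g_i=\zeta^{\pi(i)}g_i$. All its entries have modulus $L^{-1/2}$. Put $k=-\mu_L$, and let $h_1,\ldots,h_s$ be the column heights of the partition $\mu+k$, so that $\sum_jh_j=kL$. The vector
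\begin{equation}
\psi=\bigotimes_{j=1}^s(g_1\wedge\cdots\wedge g_{h_j})
\end{equation}
is the image under $g$ of a highest weight vector of $V_{\mu+k}$. After twisting by $\det^{-k}$ it is an eigenvector of $\gamma$ with the exponent in eq.~(\ref{eq:waves}). Projection onto the weight $(k,\ldots,k)$ commutes with $\gamma$, so we need only show that this projection of $\psi$ is nonzero.

For a set of sites $Y$, let $g_{Y,j}$ be the submatrix of $g$ with rows in $Y$ and columns $1,\ldots,h_j$. The components of $\psi$ are the products $\prod_j\det g_{Y_j,j}$ with $|Y_j|=h_j$. We must find a nonzero component in which every site lies in exactly $k$ of the $Y_j$.

The matroid partition theorem~\cite{EF} concerns a finite set carrying matroids with rank functions $r_1,\ldots,r_s$. It states that the set can be partitioned into $s$ parts, the $j$-th independent in the $j$-th matroid, if and only if $|U|\le\sum_jr_j(U)$ for every subset $U$. Take the set to consist of $k$ copies of each row of $g$, and define the $j$-th matroid by linear independence of the first $h_j$ entries. Suppose $U$ involves exactly the sites $Y$. The singular values of $g_{Y,j}$ are at most 1, so
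\begin{equation}
\sum_jr_j(U)\ge\sum_j{\rm Tr}\big[g_{Y,j}^\dagger g_{Y,j}\big]=\sum_j\frac{h_j|Y|}{L}=k|Y|\ge|U| .
\end{equation}
A partition therefore exists. Since $\sum_jh_j=kL$, its $j$-th part has exactly $h_j$ elements, and it supplies the required component. This proves eq.~(\ref{eq:waves}). The use of matroids to find nonzero weight components is due to White and Howard~\cite{White,Howard}.

\paragraph{The Casimir.}
Suppose that all even permutations act on $V_\mu^0$ as scalars. We show that $\mu$ or $\mu^*$ is a $\sigma_k$. Let $T_{ij}$ be the generators of U($L$). On $V_\mu^0$ the operator $T_{ij}T_{ji}=T_{ji}T_{ij}$, for $i\ne j$, is the Casimir of the SU(2) acting on sites $i,j$. Even permutations are transitive on unordered pairs of sites, so these $L(L-1)$ operators coincide. Their sum is the quadratic Casimir
\begin{equation}
C_2(\mu)=\sum_i\mu_i(\mu_i+L+1-2i).
\end{equation}
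Thus every state of $V_\mu^0$ has the same spin $J$ under each SU(2), and $C_2(\mu)=L(L-1)J(J+1)$.

Passing to $\mu^*$ if necessary, assume that $k=-\mu_L\le\mu_1$. The partial sums $\mu_1+\cdots+\mu_i$ are concave in $i$, so they are at least $k$ for $1\le i<L$. Hence $(k,0,\ldots,0,-k)$ is a weight of $V_\mu$, which forces $J\ge k$. On the other hand $\mu+k$ is a partition of $kL$, so $\mu$ is dominated by $\sigma_k$. This gives $C_2(\mu)\le C_2(\sigma_k)=L(L-1)k(k+1)$, with equality only for $\mu=\sigma_k$. We conclude that $\mu=\sigma_k$.

The permutations acting as scalars form a normal subgroup. A normal subgroup containing $\gamma$ contains all even permutations, and for $L\ne4$ so does one containing $\gamma^2$. Consequently, if neither $\mu$ nor $\mu^*$ is a $\sigma_k$, then
\begin{equation}
\label{eq:rigid}
|\cE(\mu)|\ge2,\quad\text{and for $L\ne4$ some eigenvalue of $\gamma$ on $V_\mu^0$ is not real.}
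\end{equation}

\paragraph{Halving the length.}
Let $L=2m$, and suppose all entries of $\mu$ have the same parity. Then $\eta_i=(\mu_{2i-1}+\mu_{2i})/2$ defines a highest weight of U($m$) with sum zero (a related pairing of adjacent entries appears in~\cite{FFLP}). Let $\gamma'$ be the cyclic shift of $m$ sites, acting on $V_\eta^0$. We claim that
\begin{equation}
\label{eq:halve}
\{0,\epsilon\}\subset\cE(\mu)\quad\text{if $\gamma'$ has a non-real eigenvalue or }\dim V_\eta^0\ge3 .
\end{equation}

Let U(2)$^m$ act on the pairs of sites $(2i-1,2i)$. Under this group the highest weight vector of $V_\mu$ generates $\bigotimes_iV_{(\mu_{2i-1},\mu_{2i})}$, which is annihilated by all raising operators connecting different pairs. This space contains a vector of weight $(\eta_1,\eta_1,\ldots,\eta_m,\eta_m)$, unique up to scale. That vector has highest weight for the U($m$)$\times$U($m$) acting on the odd and on the even sites, so it generates a subspace $V_\eta\otimes V_\eta$.

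By uniqueness it is also an eigenvector of the permutation $R$ that exchanges the two sites of every pair. Thus $R$ preserves $V_\eta\otimes V_\eta$, and by Schur's lemma it exchanges the factors up to an overall sign. Since $\gamma=(\gamma',1)R$, we have
\begin{equation}
\gamma(\psi_1\otimes\psi_2)=\pm\,\gamma'\psi_2\otimes\psi_1 .
\end{equation}
Under either hypothesis of eq.~(\ref{eq:halve}), $\gamma'$ has two independent eigenvectors $\psi_1,\psi_2$ whose eigenvalues multiply to 1. On the span of $\psi_1\otimes\psi_2$ and $\psi_2\otimes\psi_1$ the operator $\gamma$ has trace zero and square one. Its eigenvalues there are $1$ and $-1$, as claimed.

\subsection{Completing the Classification}

To use eq.~(\ref{eq:waves}) we need a theorem of Nagy~\cite[Theorems 1.3 and 1.5]{Nagy}. It implies that for any integers $\mu_1,\ldots,\mu_L$ there is a permutation with $\sum_i\pi(i)\mu_i\equiv0$ mod $L$, unless one of the following holds:
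\begin{itemize}
\item[(I)] the residues mod $L$ are, in some order, $e,\ldots,e,e+p,e-p$ with $p$ coprime to $L$;
\item[(II)] $L$ is even, and the $\mu_i$ are all congruent modulo the largest power of 2 dividing $L$.
\end{itemize}
Adding 1 to all entries leaves these conditions unchanged and shifts the sum by $\epsilon$. Outside cases (I) and (II) we therefore have $\{0,\epsilon\}\subset\cE(\mu)$.

Call a nonzero $\mu\in\Lambda$ {\it indecomposable} if it is not a sum of two nonzero elements of $\Lambda$. We first show that
\begin{equation}
\label{eq:indec}
\{0,\epsilon\}\subset\cE(\mu)\quad\text{for all indecomposable }\mu\notin\{\rho_0,\sigma_1,\sigma_1^*,\tau_1,\tau_1^*\}.
\end{equation}
Describe $\mu$ by the $s=\mu_1-\mu_L$ columns of the partition $\mu-\mu_L$. Adding weights amounts to pooling their columns. Thus $\mu$ is indecomposable exactly when no nonempty proper subset of its columns has total height divisible by $L$. If two heights differ, say $h_1\ne h_2$, then $h_2$ and the partial sums $h_1+\cdots+h_j$ with $1\le j<s$ are distinct and nonzero mod $L$, so $s<L$. If all heights equal $h$, then $s=L/\gcd(h,L)$. An indecomposable weight therefore satisfies
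\begin{equation}
\label{eq:dichotomy}
\mu_1-\mu_L<L\qquad\text{or}\qquad\mu=\big((L-h)^h,(-h)^{L-h}\big),\quad\gcd(h,L)=1 .
\end{equation}

In case (I) the entries are not all congruent, so the first alternative holds and congruent entries are equal. We may write the entries as $e,\ldots,e,e+p,e+p'$ with $0<|p|,|p'|<L$ and $p+p'=-Le$. This leaves $e=0$ or $e=\pm1$. If $e=0$, then $\mu$ is a multiple of $\rho_0$ and hence equals $\rho_0$. If $e=-1$, then $\mu+1$ is a partition with two rows, so $\mu$ is $\tau_1$ or is covered by eq.~(\ref{eq:tworow}). The case $e=1$ is dual to this one.

In case (II) write $L=2m$, and suppose first that $L\ne4,8$. Eq.~(\ref{eq:rigid}) applied to $\eta$, followed by eq.~(\ref{eq:halve}), gives the claim unless $\eta$ or $\eta^*$ is a $\sigma_k$ of U($m$). By duality take $\eta=\sigma_k$. Since $m\ge3$, the equalities $\eta_2=\cdots=\eta_m=-k$ force $\mu_3=\cdots=\mu_L=-k$. The columns then have heights 1 and 2, with total $kL$. As $L$ is even, some subset of them has total $L$, and so $k=1$. Thus $\mu$ is $\sigma_1$ or $\tau_1$, or is covered by eq.~(\ref{eq:tworow}).

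For $L=4$ or $8$, case (II) makes all entries congruent mod $L$, so the second alternative of eq.~(\ref{eq:dichotomy}) holds. Apart from $\sigma_1$ and $\sigma_1^*$, the only possibilities are $\mu=(5^3,(-3)^5)$ and its dual. Here $\eta=(5,1,-3,-3)$, and $\dim V_\eta^0=11$ is the number of semistandard tableaux of shape $(8,4)$ and content $(3,3,3,3)$. Eq.~(\ref{eq:halve}) applies, and eq.~(\ref{eq:indec}) is proved.

Now let $\mu$ be any weight with $0\notin\cE(\mu)$. Suppose first that $\mu=\nu+\nu'$ with $\nu\in\{\rho_0,\tau_1,\tau_1^*\}$ and $\nu'\in\Lambda$. The set $\cE(\nu)$ has $L-1$ elements, and its sum with any two-element set is all of $\ZZ_L$. By eqs.~(\ref{eq:product}) and~(\ref{eq:rigid}), $\nu'$ must be a $\sigma_k$ or a $\sigma_k^*$. Up to duality, $\mu$ is then one of
\begin{equation}
\rho_0+\sigma_k=\rho_k,\qquad\tau_1+\sigma_k=\tau_{k+1},\qquad\tau_1^*+\sigma_{k+1},\qquad k\ge0 .
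\end{equation}
The third has columns of heights 1 and $L-1$. These two columns make up $\rho_0$, so we could have chosen $\nu=\rho_0$, and this case reduces to the first.

Suppose instead that there is no such splitting, and write $\mu$ as a sum of indecomposables. Every summand has $\epsilon$ in its set $\cE$. If one of them were covered by eq.~(\ref{eq:indec}), then eq.~(\ref{eq:product}) and $2\epsilon=0$ would give $0\in\cE(\mu)$. So every summand is $\sigma_1$ or $\sigma_1^*$. Both cannot appear, because $\rho_0$ could then be split off. Hence $\mu$ or $\mu^*$ is a $\sigma_k$.

In all cases $\mu$ or $\mu^*$ belongs to one of the three families, and eq.~(\ref{eq:class}) follows from eq.~(\ref{eq:families}).

\section{Applications to Yang-Mills Theory on $S^3$}

We now take gauge group U($N$) at infinite $N$ and zero coupling. For SU($N$) one omits the multiplets with $L=1$. The letters, meaning the elementary fields and their derivatives, are the states of $\cF$ with $\kappa=\pm2$ in the pure theory and $\kappa=2$ for $\cN=4$. Their character is accordingly $z=f_2+f_{-2}$ or $z=f_2$.

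The single-trace states of length $L$ are the $\gamma$-invariant states of $\cF^{\otimes L}$ with a letter on every site. A letter is fermionic exactly when $n_{\bf c}$ is odd, so the action of $\gamma\in{\rm U}(L)$ includes the correct signs. By eq.~(\ref{eq:howe}), the multiplicity $N_\lambda$ of $W_\lambda$ is the number of independent $\gamma$-invariant vectors in $V_\lambda$ whose site charges are all those of letters. Each $W_\lambda$ remains irreducible under SO(2,4) or PSU(2,2$|$4), since the omitted generators lie in the Cartan subalgebra.

Inserting the single-trace partition function~\cite{Sundborg,Aharony} into eq.~(\ref{eq:central}), we obtain for both theories
\begin{equation}
\label{eq:main}
\sum_\lambda N_\lambda m_\lambda=
\Big\{-K\sum_{k=1}^\infty\frac{\phi(k)}{k}
\log\big[1-t^kz(u^k,v^k,(-1)^{k+1}w^k)\big]\Big\}_{\rm adm},
\end{equation}
where $\phi$ is Euler's function. To return to the variables of~\cite{NS} one substitutes, {\it after} the truncation,
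\begin{equation}
\label{eq:special}
t=q,\quad u_{1,2}=\sqrt{q}\,a^{\pm1/2},\quad v_{1,2}=\sqrt{q}\,b^{\pm1/2},\quad
w=\Big(y_3,\frac{y_2}{y_3},\frac{y_1}{y_2},\frac1{y_1}\Big).
\end{equation}

\subsection{Pure Yang-Mills Theory}

For $\cN=0$, eq.~(\ref{eq:special}) turns eq.~(\ref{eq:main}) into $\sum N_{[d,j_1,j_2]}q^da^{j_1}b^{j_2}$. We first decide when $N_\lambda$ is nonzero.

Let the trace contain $p$ letters of charge $2$ and $\bar p$ letters of charge $-2$. These numbers are fixed by $p+\bar p=L$ and $2(p-\bar p)=\sum_i\lambda_i$, and they must be non-negative integers. If both are positive, the weight $(2^p,(-2)^{\bar p})$ has $L$ distinct cyclic shifts, so any nonzero vector of that weight has a nonzero cyclic average. Thus $N_\lambda>0$ exactly when $\lambda$ dominates this weight. The partial sums of $\lambda$ are concave, so it is enough to compare the $p$-th ones. We find that $N_\lambda>0$ if and only if
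\begin{equation}
\label{eq:purelength}
\begin{cases}
\lambda_1+\cdots+\lambda_p\ge2p,&\text{for }p,\bar p>0,\\
\lambda-2\text{ is not exceptional},&\text{for }\bar p=0,\\
\lambda+2\text{ is not exceptional},&\text{for }p=0.
\end{cases}
\end{equation}
For $L=1$ no weight is exceptional, and we get just $[2,1,0]$ and $[2,0,1]$.

Next we sum over $p$ and $\bar p$. From eq.~(\ref{eq:dj}),
\begin{equation}
A\equiv d/2-j_1=\alpha_2+\bar p,\qquad B\equiv d/2-j_2=\beta_2+p .
\end{equation}
Every multiplet with $L\ge2$ therefore obeys the selection rule
\begin{equation}
\label{eq:purerule}
d\ge4,\qquad A,B\in\{0,1,2,\ldots\},\qquad A+B\ge2 .
\end{equation}
Our main result for the pure theory is that {\it every representation obeying eq.~(\ref{eq:purerule}) occurs, except for the following ones and their images under $j_1\leftrightarrow j_2$, which do not}:
\begin{gather}
[d,\tfrac d2,\tfrac d2-2]\quad\text{for }d=5,7,9,\ldots,\nonumber\\
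[4,1,0],\ \ [5,\tfrac12,\tfrac12],\ \ [5,\tfrac32,\tfrac12],\ \ [6,2,0],\ \
[7,\tfrac12,\tfrac12],\ \ [7,\tfrac72,\tfrac12],\ \ [9,\tfrac92,\tfrac12].
\label{eq:puregaps}
\end{gather}

For $d\le7$ this can be read from Table~1 of~\cite{NS}. Let $d\ge8$, and assume by symmetry that $A\le B$. Note that $B\le d/2$. When $A\ge1$, the following choices have the required labels and satisfy the first line of eq.~(\ref{eq:purelength}):
\begin{equation}
\begin{array}{lll}
A=B=1:&(p,\bar p)=(1,1),&\lambda=(d-2,\,2-d),\\
A=1,\ B\ge2:&(p,\bar p)=(2,1),&\lambda=(d-2,\,2-B,\,B+2-d),\\
A\ge2:&(p,\bar p)=(2,2),&\lambda=(d-A-2,\,A-2,\,2-B,\,B+2-d).
\end{array}
\end{equation}

When $A=0$ we must have $\bar p=0$ and $2\le L\le B$, and we put $\mu=\lambda-2$. For $B=2$ the only candidate is $\mu=(d-2,2-d)$, which is exceptional precisely for odd $d$. This gives the infinite family. For $B\ge3$, admissibility requires $L\ge3$. The candidate with $L=3$ is $\mu=(d-2,1-B,B+1-d)$. At length three the exceptional weights are those with two adjacent entries differing by 1, so this candidate succeeds unless $j_2=1/2$.

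In the remaining case $d=2B+1$ and $B\ge4$. The candidate with $L=4$ is $\mu=(2B-1,-2,2-B,1-B)$. For $B\ge5$ it has four distinct entries, whereas an exceptional weight has at most three. For $B=4$ it equals $\rho_2$ and there are no longer candidates, so $[9,\frac92,\frac12]$ is absent. This completes the proof.

As a check, the result predicts 22 distinct representations at $d=8$ and 18 at $d=9$. They are exactly those tabulated in~\cite{NS}.

\subsection{$\cN=4$ Supersymmetric Yang-Mills Theory}

For $\cN=4$ we define the SO(6) Dynkin labels by
\begin{equation}
(s_1,s_2,s_3)=(n_3-n_4,\;n_2-n_3,\;n_1-n_2).
\end{equation}
Eq.~(\ref{eq:special}) then turns eq.~(\ref{eq:main}) into
\begin{equation}
\sum N_{[d,j_1,j_2,s_1,s_2,s_3]}\,q^da^{j_1}b^{j_2}y_1^{s_1}y_2^{s_2}y_3^{s_3},
\end{equation}
in which each irreducible PSU(2,2$|$4) multiplet is counted once, whether it is long, semishort or BPS. This is the generating function asked for in~\cite{NS}.

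Every site now has charge 2, so $N_\lambda=M(\mu)$ with $\mu=\lambda-2$. The weight $\mu$ has sum zero, at most two entries above $2$, and at most two below $-2$. The labels $s_1,s_2,s_3$ count its entries equal to $1,0,-1$. Let $P$ count the entries that are at least $2$, and $Q$ those that are at most $-2$. Then $L=P+Q+s_1+s_2+s_3$ and $2P+|\alpha|+s_1=2Q+|\beta|+s_3$. With eq.~(\ref{eq:dj}) these give
\begin{align}
A&\equiv\tfrac12d-j_1-\tfrac14(3s_1+2s_2+s_3)=\alpha_2+P,\nonumber\\
B&\equiv\tfrac12d-j_2-\tfrac14(s_1+2s_2+3s_3)=\beta_2+Q .
\end{align}
Since $P\ge\ell(\alpha)$ and $Q\ge\ell(\beta)$, we obtain the selection rule
\begin{equation}
\label{eq:susyrule}
d>0,\quad A,B\in\{0,1,2,\ldots\},\quad j_1=0\text{ if }A=0,\quad j_2=0\text{ if }B=0 .
\end{equation}
The long multiplets, which lie strictly above both unitarity bounds~\cite{DO}, are those with $A,B\ge2$.

Conversely, suppose eq.~(\ref{eq:susyrule}) holds. The entries of $\mu$ greater than 1 must be
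\begin{equation}
\label{eq:fibre}
\begin{cases}
\text{none},&A=0,\\
(2j_1+2),&A=1,\\
(A-P+2+2j_1,\;A-P+2,\;2^{P-2}),\quad2\le P\le A,&A\ge2.
\end{cases}
\end{equation}
The entries less than $-1$ are given in the same way by $B$, $Q$ and $j_2$. Every such choice has sum zero and the required labels, so
\begin{equation}
\label{eq:sum}
N_{[d,j_1,j_2,s_1,s_2,s_3]}=\sum_{P,Q}M(\mu).
\end{equation}
An exceptional weight has only one positive entry or only one negative entry. For a long multiplet every term of eq.~(\ref{eq:sum}) is therefore positive, and the multiplicity is at least $(A-1)(B-1)$.

Our main result for this theory is that {\it every representation obeying eq.~(\ref{eq:susyrule}) occurs, except for those in Table~1 and their conjugates, which do not}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$[d,j_1,j_2,s_1,s_2,s_3]$&range&weights $\mu$ in eq.~(\ref{eq:sum})\\
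\hline\hline
$[s+2,0,0,1,s,1]$&$s=0,1,2,\ldots$&$(1,0^s,-1)$\\
\hline
$[s,\frac s2-1,\frac s2-1,0,0,0]$&$s=3,5,7,\ldots$&$(s,-s)$\\
\hline
$[\frac{3s}2,\frac s2-1,0,0,0,s]$&$s=3,5,7,\ldots$&$(s,(-1)^s)$\\
\hline
$[\frac{3s}2+1,\frac s2-1,0,0,1,s]$&$s=3,5,7,\ldots$&$(s,0,(-1)^s)$\\
\hline
$[\frac{3s}2-1,\frac s2-1,0,0,0,s-2]$&$s=3,5,7,\ldots$&$(s,(-1)^{s-2},-2)$\\
\hline\hline
$[5,\frac32,\frac12,0,0,0]$&&$(5,-2,-3)$\\
\hline
$[\frac{11}2,\frac32,0,0,0,1]$&&$(5,-1,-2,-2)$\\
\hline
$[7,\frac52,\frac12,0,0,0]$&&$(7,-3,-4)$, $(7,-2,-2,-3)$\\
\hline
\end{tabular}
\end{center}
\caption{The PSU(2,2$|$4) representations that obey eq.~(\ref{eq:susyrule}) but are absent from the single-trace spectrum of free planar $\cN=4$ Yang-Mills theory. The list is complete up to conjugation, which exchanges $j_1\leftrightarrow j_2$ and $s_1\leftrightarrow s_3$.}
\end{table}

To prove this we must find the labels for which every term of eq.~(\ref{eq:sum}) is exceptional. Up to conjugation we may work with $\sigma_k$, $\tau_k$ and $\rho_k$. The exceptional weights are $(k,-k)$ with $k$ odd for $L=2$, and $(2k+1,-k,-k-1)$ with $k\ge0$ for $L=3$. For $L\ge4$, having at most two entries below $-2$ forces $k\le2$. The only other possibility is $\tau_3$ at $L=4$, which is not exceptional.

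Among these weights, those with $Q\le1$ are the ones in the first five rows of Table~1. They have $A,B\le1$, so eq.~(\ref{eq:sum}) has a single term and the representation is absent. Those with $Q\ge2$ have $A=1$ and $B\ge2$, and they are
\begin{equation}
(2B+1,-1,(-2)^B),\qquad(2B+1,-B,-B-1),\qquad(2B+1,(-2)^{B-1},-3).
\end{equation}
The first is the only term of its sum when $B=2$. For $B\ge3$ that sum also contains the $Q=2$ weight $(2B+1,-1,-B,-B)$, which is not exceptional. The second and third are the $Q=2$ and $Q=B$ terms of one sum, and they exhaust it when $B=2$ or $3$. For $B\ge4$ that sum also contains the $Q=3$ weight $(2B+1,-2,1-B,-B)$, which has four distinct entries and so is not exceptional. This leaves the last three rows of Table~1 and completes the proof.

The absences at lengths two and three can also be seen in the decompositions of~\cite{BBMS}. All of our results concern zero coupling. When the interaction is turned on, short multiplets recombine into long ones, and the numbers of the resulting multiplets are alternating sums of the multiplicities studied here. Deciding when those sums vanish would require more than eq.~(\ref{eq:class}), and we have not done so.

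\end{document}
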